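\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Robust Implementation in Finite Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact full implementation when values are interdependent and the
designer knows nothing about the agents' beliefs. The general sufficiency
theorems for this problem rely on integer games. For finite payoff type spaces
with lotteries and transfers, we prove that a social choice function is
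robustly implementable by a finite mechanism if and only if it satisfies two
conditions, class monotonicity and class measurability. Compact continuous
mechanisms implement nothing more. For responsive social choice functions, the
conditions coincide with Bergemann and Morris's strict robust monotonicity and
robust measurability. In general their two conditions are not sufficient. Our
mechanism lets agents challenge a lie, uses two bets to reflect the challenge
back into an honest report, and audits valuations with scoring rules that are
never applied on the path of play. It works with two or more agents and makes
truth-telling the unique rationalizable message. If the social choice function
uses no money, all transfers can be made arbitrarily small.
\end{abstract}

\section{Introduction}

A mechanism robustly implements a social choice function (SCF) if every
equilibrium on every type space produces the desired outcome. The designer then
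needs no information about what agents believe. Bergemann and Morris give three
answers to the question of when this is possible. Under single-crossing
assumptions, a contraction property ensures that the direct mechanism works
\citep{BM2009a}. In general environments, ex post incentive compatibility and
\emph{robust measurability} characterize approximate implementation by finite
mechanisms, under an economic assumption \citep{BM2009b}. Finally, \emph{strict
robust monotonicity} is necessary and almost sufficient for exact
implementation by infinite mechanisms \citep{BM2011}.

Only the last result is both exact and general, and it uses an integer game.
Unwanted behavior is eliminated because it leads to a situation in which agents
have no best reply, a device criticized by \citet{J1992}. This leaves a basic
question: which SCFs can be implemented exactly and robustly by a finite
mechanism? The two conditions above are necessary. To our knowledge, it has
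remained open whether they are sufficient and, if not, what should replace
them.\footnote{The recent survey of \citet[Section 4.2]{N2026} lists
implementation by finite mechanisms under incomplete information among the main
unsolved problems of the field.}

We answer this question for finite environments with lotteries and transfers,
allowing any form of interdependence. Group an agent's payoff types into
\emph{classes}, two types being in the same class when the SCF always treats
them alike. In a finite mechanism that implements the SCF, types in one class
have the same rationalizable messages, so the designer cannot learn anything
finer than the class. Both known conditions must be strengthened to account for
this. Theorem~\ref{thm:main} shows that the resulting conditions, \emph{class
monotonicity} and \emph{class measurability}, are necessary and sufficient.
When every class is a singleton, they are the conditions of Bergemann and
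Morris. Otherwise the strengthening matters: we give an SCF that satisfies both
of their conditions and that no finite mechanism implements.

Our construction adapts the approach of \citet{BC2022} to implementation with
uncertain hard evidence. They obtain challenges from a separating hyperplane,
use a reflection device to turn the prospect of a refutation into an incentive
to disclose, and restore honest reports through scoring rules and cross-checks.
Their argument uses evidence, known distributions and equilibrium beliefs. None
of these is available here, and the adaptation has three parts.

The first is the challenge. Class monotonicity provides an outcome that some
liar prefers to her lie under every belief consistent with the deception, and
that tempts nobody when the others are honest. Offering this outcome removes
the lie. The difficulty is that challenges may then be best replies to one
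another, which is the problem that integer games are meant to solve.

The second is a reflection in two steps. An agent who expects a challenge is
paid to abstain. An agent who expects an abstention is paid to submit to an
audit. An agent who expects neither prefers a plain report. Thus challenges,
abstentions and audits disappear in that order once lies have disappeared. The
stakes are chosen so that, under every conjecture, a report is disciplined
either by the option to challenge or by a cross-check against the sender's own
audit.

The third is the audit itself, which elicits valuations in successive rounds
with quadratic scoring rules. Agents who send plain reports are not audited, so
the audit must take their reports at face value and can be misled by their
lies. We show that any lie which passes the audit also passes the monotonicity
test. Plain lies and audited lies together would therefore form a deception
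that nobody can challenge, and class monotonicity excludes this.

Theorem~\ref{thm:small} shows that large transfers are not needed. The
mechanism's transfers can be kept within any $\varepsilon>0$ of the largest
transfer that the SCF itself prescribes. We do use quasilinearity, and we do
not require budget balance off the path of play. Like other general
constructions, the mechanism is large and serves to locate the boundary of what
can be implemented.

Section~\ref{sec:example} gives an example and Section~\ref{sec:model} the
model. Section~\ref{sec:main} proves the characterization,
Section~\ref{sec:small} treats small transfers, and Section~\ref{sec:lit}
discusses earlier work.

\section{Illustrative Example: Allocating Goods}\label{sec:example}

There are three agents, each with a payoff type $\theta_i\in\{-1,+1\}$. Three
goods are reserved for agent 1, three for agent 2, and one for agent 3. Utility
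is additive in an agent's own goods and money. Agent 3 values her good at
$\theta_3$. For $\{i,j\}=\{1,2\}$, the values of agent $i$, and the
probabilities with which the designer wants to deliver her goods, are
\[
\begin{array}{c|cc}
 & \text{values} & \text{delivery probabilities}\\ \hline
\theta_i=+1 & (\theta_j,\,0,\,0) & \bigl(\tfrac{1+\theta_j}{2},\,\tfrac12,\,0\bigr)\\[4pt]
\theta_i=-1 & (0,\,\theta_j,\,\theta_3) & \bigl(\tfrac12,\,\tfrac{1+\theta_j}{2},\,0\bigr)
\end{array}
\]
Goods are delivered independently and no money changes hands. We compare two
SCFs that follow this table. Under $f^0$, agent 3 never receives her good.
Under $f^1$, she receives it exactly when $\theta_3=+1$.

In the direct mechanism, a lie gives agent $i\in\{1,2\}$ the payoff
$\theta_j/2$. The truth gives her $\theta_j/2+1/2$ if $j$ is honest and
$\theta_j/2-1/2$ if $j$ lies. Both SCFs are thus ex post incentive compatible,
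but there is also an ex post equilibrium in which agents 1 and 2 always lie.

The lies can be challenged. Offer agent $i$ the delivery probabilities
$(\frac12,\frac12,0)$ together with a payment of $1/4$. This offer is worth
$\theta_j/2+1/4$ to either type. It is always strictly better than lying, and
it is strictly worse than honesty when $j$ is honest. What remains is to
prevent the two agents from taking the offer because each expects the other to
take it.

Under $f^0$, no finite mechanism can prevent unwanted behavior. Since the type
of agent 3 does not affect the outcome, her two types must have the same
rationalizable messages. Suppose that, after some rounds of elimination, the
two types of agent 2 still share a message. Agent 1 may then believe that
$\theta_2$ and $\theta_3$ are fair coins, unrelated to the messages sent. Both
of her types now value every good at zero, so they share a best reply. The same
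reasoning applies with agents 1 and 2 exchanged, and the types are never
separated.

Under $f^1$, the messages of agent 3 reveal $\theta_3$. Given $\theta_3$, the
two types of agent $i$ disagree about the third good, whatever they believe
about $\theta_j$. An audit that occasionally offers this good can tell them
apart. Our theorem shows that $f^1$ is implementable by a finite mechanism.
The two SCFs treat agents 1 and 2 identically, yet only $f^1$ can be
implemented, because only $f^1$ gives agent 3 a reason to speak.

\section{Model}\label{sec:model}

\subsection{Environment}

There are $n\geq2$ agents. Agent $i$ knows her payoff type $\theta_i$, which
lies in a finite set $\Theta_i$, and $\Theta=\prod_i\Theta_i$. The set $A$ of
alternatives is finite, with $d=|A|-1\geq1$. An outcome $x=(\ell,\tau)$ in the
convex set $X=\Delta(A)\times\mathbb{R}^n$ consists of a lottery and a payment
to each agent. Utility is
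\[
u_i(x,\theta)=\sum_{a\in A}\ell(a)v_i(a,\theta)+\tau_i .
\]
An SCF is a map $f:\Theta\to X$. It may prescribe transfers.

Fix $a^0\in A$ and let $x^0=(a^0,0)$. Subtracting a function of $\theta$ from
utility and changing the unit of money, we may assume that $v_i(a^0,\theta)=0$
and $|v_i|\leq1$. The \emph{valuation} $v_i(\theta)=(v_i(a,\theta))_{a\neq a^0}$
then lies in $[-1,1]^d$. For $w\in\mathbb{R}^d$, write
$\langle w,x\rangle_i=\sum_{a\neq a^0}\ell(a)w(a)+\tau_i$. Given sets
$E_j\subseteq\Theta_j$ with product $E_{-i}$, let
\[
W_i(\theta_i,E_{-i})=\conv\{v_i(\theta_i,\theta_{-i}):\theta_{-i}\in E_{-i}\}.
\]
These are the expected valuations that $\theta_i$ can hold if she is sure that
$\theta_{-i}\in E_{-i}$. Distances are Euclidean, and the distance to the empty
set is infinite.

\subsection{Mechanisms and rationalizability}

A mechanism consists of nonempty message sets $M_i$ and an outcome function
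$g:M\to X$, where $M=\prod_iM_i$. It is \emph{finite} if $M$ is finite. It is
\emph{compact} if each $M_i$ is a compact metric space and $g$ is continuous.

A \emph{conjecture} of agent $i$ is a Borel probability measure $\mu$ on
$\Theta_{-i}\times M_{-i}$. A \emph{family} $F$ assigns a closed set
$F_i(\theta_i)\subseteq M_i$ to each type of each agent. A conjecture is
\emph{carried by} $F$ if, with probability one, $m_j\in F_j(\theta_j)$ for all
$j\neq i$. Let $S_i^0(\theta_i)=M_i$, and let $S_i^{k+1}(\theta_i)$ be the set
of best replies of $\theta_i$ to conjectures carried by $S^k$. The
\emph{(belief-free) rationalizable} messages are
$S_i(\theta_i)=\bigcap_kS_i^k(\theta_i)$.

Call $F$ \emph{self-sustaining} if each $m_i\in F_i(\theta_i)$ is a best reply
of $\theta_i$ to a conjecture carried by $F$. We use three standard facts about
compact mechanisms, which follow from the maximum theorem and induction on $k$.
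\begin{enumerate}
\item[(S1)] The sets $S_i^k(\theta_i)$ are nonempty, compact and decreasing in
$k$. Hence $S_i(\theta_i)$ is nonempty and compact.
\item[(S2)] A best reply of $\theta_i$ to a conjecture carried by $S$ belongs
to $S_i(\theta_i)$.
\item[(S3)] Every self-sustaining family is contained in $S$. In a finite
mechanism, $S$ is itself self-sustaining.
\end{enumerate}

\subsection{Implementation}

\begin{definition}
A compact mechanism \emph{robustly implements} $f$ if $g(m)=f(\theta)$ for
every $\theta\in\Theta$ and every $m\in\prod_iS_i(\theta_i)$.
\end{definition}

The equality covers both the lottery and the transfers. For a finite mechanism,
the definition is equivalent to requiring that every interim equilibrium on
every type space yield $f$ \citep{BM2011}. Indeed, the messages used in an
equilibrium form a self-sustaining family. Conversely, the rationalizable pairs
$(\theta_i,m_i)$, with their supporting conjectures, form a type space on which
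they are played in equilibrium.

\subsection{Classes}

Types $\theta_i$ and $\theta_i'$ belong to the same \emph{class} if
$f(\theta_i,\theta_{-i})=f(\theta_i',\theta_{-i})$ for all $\theta_{-i}$. Let
$R_i$ be the set of classes of agent $i$, and $[\theta_i]$ the class of
$\theta_i$. Changing one coordinate at a time shows that $f(r)$ is well defined
for $r\in\prod_iR_i$. The SCF is \emph{responsive} if all classes are
singletons. Define the nonempty convex set
\[
Y_i(r_{-i})=\{y\in X:\ u_i(y,\theta)\leq u_i(f(\theta),\theta)
\text{ for all }\theta_i\in\Theta_i\text{ and }\theta_{-i}\in r_{-i}\}.
\]
Its elements can be offered to agent $i$ without tempting her when the others
honestly report the classes $r_{-i}$.

\section{Robust Implementation in Finite Mechanisms}\label{sec:main}

\subsection{Class Monotonicity and Class Measurability}

A \emph{deception} $\beta$ assigns to each class $r_i$ a set $\beta_i(r_i)$
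with $r_i\subseteq\beta_i(r_i)\subseteq\Theta_i$. This is the set of types who
might report $r_i$. The deception is \emph{truthful} if $\beta_i(r_i)=r_i$ for
all $i$ and $r_i$. Inclusions and unions of deceptions are taken coordinate by
coordinate.

Type $\theta_i$ \emph{can challenge} the report $r_i$ under $\beta$ if for
every $r_{-i}$ there is $y(r_{-i})\in Y_i(r_{-i})$ such that
\begin{equation}\label{eq:challenge}
u_i\bigl(y(r_{-i}),\theta_i,\theta_{-i}\bigr)>
u_i\bigl(f(r_i,r_{-i}),\theta_i,\theta_{-i}\bigr)
\qquad\forall\,\theta_{-i}\in\beta_{-i}(r_{-i}).
\end{equation}
Let $(B\beta)_i(r_i)$ be the set of types that cannot. A type in $r_i$ cannot
challenge $r_i$, as one sees by taking $\theta_{-i}\in r_{-i}$. Thus $B\beta$
is a deception. The operator $B$ is monotone.

\begin{definition}
An SCF is \textbf{class monotonic} if the truthful deception is the only
deception with $\beta\subseteq B\beta$.
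\end{definition}

\begin{lemma}[Challenges and beliefs]\label{lem:dual}
We have $\theta_i\in(B\beta)_i(r_i)$ if and only if there are $r_{-i}$ and
$w\in W_i(\theta_i,\beta_{-i}(r_{-i}))$ such that
$\langle w,y\rangle_i\leq\langle w,f(r_i,r_{-i})\rangle_i$ for all
$y\in Y_i(r_{-i})$.
\end{lemma}

\begin{lemma}[Incentive compatibility]\label{lem:ic}
If $f$ is class monotonic, then $u_i(f(\theta),\theta)>u_i(f(r),\theta)$
whenever $\theta_{-i}\in r_{-i}$ and $\theta_i\notin r_i$. In particular,
$f(r)\in Y_i(r_{-i})$ for all $i$ and $r$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}.

The second condition concerns sets of types that might send a common message. A
\emph{pool} of agent $i$ is a nonempty subset of $\Theta_i$. Given a collection
$\mathcal{C}_j$ of pools for each agent $j$, let $(\Gamma\mathcal{C})_i$
consist of the pools $E_i$ such that
\begin{enumerate}
\item[(a)] $E_i$ is contained in a class, or
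\item[(b)] $\bigcap_{\theta_i\in E_i}W_i(\theta_i,E_{-i})\neq\varnothing$ for
some choice of $E_j\in\mathcal{C}_j$, $j\neq i$.
\end{enumerate}
Let $\mathcal{C}^0$ contain all pools and let
$\mathcal{C}^{k+1}=\Gamma\mathcal{C}^k$. Since $\Gamma$ is monotone, this
sequence decreases. Fix $k_0$ such that it is constant from $k_0$ on, and call
the limit $\mathcal{C}^*$.

\begin{definition}
An SCF is \textbf{class measurable} if every pool in $\mathcal{C}^*$ is
contained in a class.
\end{definition}

Clause (b) says that all types in the pool can hold the same preferences when
facing pooled opponents. Clause (a) says that types whom the SCF treats alike
can always pool.

\begin{theorem}\label{thm:main}
For an SCF $f$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is robustly implementable by a finite mechanism;
\item[(ii)] $f$ is robustly implementable by a compact mechanism;
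\item[(iii)] $f$ is class monotonic and class measurable.
\end{enumerate}
When they hold, there is a finite implementing mechanism in which each type has
exactly one rationalizable message, the report of her class.
\end{theorem}

Clearly (i) implies (ii). We next show that (ii) implies (iii), and then
construct the mechanism.

\subsection{Necessity}

Let a compact mechanism robustly implement $f$.

\begin{claim}\label{cl:share}
Types in the same class have the same set of rationalizable messages, denoted
$S_i(r_i)$. Different classes have disjoint sets. If
$m_{-i}\in S_{-i}(r_{-i})$, then $g(m_i,m_{-i})\in Y_i(r_{-i})$ for every
$m_i\in M_i$.
\end{claim}

\begin{proof}
Fix $\theta$ and $m_{-i}\in S_{-i}(\theta_{-i})$. Type $\theta_i$ has a best
reply to the point conjecture on $(\theta_{-i},m_{-i})$. By (S2) it is
rationalizable, so it yields $f(\theta)$. Hence
\begin{equation}\label{eq:expost}
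u_i(g(m_i,m_{-i}),\theta)\leq u_i(f(\theta),\theta)\qquad\forall m_i\in M_i.
\end{equation}
If $\theta_i'\in[\theta_i]$, every message in $S_i(\theta_i')$ yields
$f(\theta)$ against $m_{-i}$. It is therefore a best reply for $\theta_i$, and
lies in $S_i(\theta_i)$ by (S2). This proves the first statement, and
\eqref{eq:expost} then gives the third. Finally, a message that is
rationalizable for both $\theta_i$ and $\theta_i'$ gives
$f(\theta_i,\theta_{-i})=f(\theta_i',\theta_{-i})$ for every $\theta_{-i}$.
\end{proof}

To prove class monotonicity, suppose $\beta\subseteq B\beta$. Let
$F_i(\theta_i)$ be the union of the sets $S_i(r_i)$ with
$\theta_i\in\beta_i(r_i)$. Take such an $r_i$ and any $m_i\in S_i(r_i)$. Let
$r_{-i}$ and $w$ be given by Lemma~\ref{lem:dual}, and let $\psi$ be a belief
on $\beta_{-i}(r_{-i})$ that gives $\theta_i$ the expected valuation $w$.
Consider the conjecture under which $\theta_{-i}$ has law $\psi$ and the
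opponents send a fixed profile $m_{-i}\in S_{-i}(r_{-i})$. It is carried by
$F$. The message $m_i$ yields $f(r)$, and every message yields an outcome in
$Y_i(r_{-i})$, so $m_i$ is a best reply. Thus $F$ is self-sustaining and
$F\subseteq S$. By the disjointness in Claim~\ref{cl:share}, $\beta$ is
truthful.

To prove class measurability, we show by induction on $k$ that
\[
\bigcap_{\theta_i\in E_i}S_i^k(\theta_i)\neq\varnothing
\qquad\text{for all $i$ and all }E_i\in\mathcal{C}_i^*.
\]
This is clear for $k=0$, and Claim~\ref{cl:share} gives it for all $k$ when
$E_i$ lies in a class. Otherwise, since $\mathcal{C}^*=\Gamma\mathcal{C}^*$,
there are pools $E_j\in\mathcal{C}_j^*$ and a valuation $w$ in all the sets
$W_i(\theta_i,E_{-i})$, $\theta_i\in E_i$. By the induction hypothesis, choose
$m_j\in\bigcap_{\theta_j\in E_j}S_j^k(\theta_j)$ for each $j\neq i$. Let $m_i$
maximize $\langle w,g(\cdot,m_{-i})\rangle_i$. Each $\theta_i\in E_i$ has a
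conjecture carried by $S^k$ under which the opponents send $m_{-i}$ and her
expected valuation is $w$. Hence $m_i\in S_i^{k+1}(\theta_i)$, which completes
the induction. By compactness, the types in $E_i$ share a rationalizable
message. By Claim~\ref{cl:share}, they lie in one class.

\subsection{Challenges and Audits}\label{sec:tools}

For the rest of the proof, $f$ is class monotonic and class measurable.

\subsubsection*{Challenges}

For each $(i,\theta_i,r_i,\beta)$ such that $\theta_i$ can challenge $r_i$
under $\beta$, fix a plan $y(\cdot)$ as in \eqref{eq:challenge}. Also fix a
default plan $y_i^0=f(r_i^0,\cdot)$ for an arbitrary class $r_i^0$. Let
$\mathcal{Y}_i$ be the resulting finite set of plans for agent $i$. Using
Lemma~\ref{lem:ic} for the default, every $y\in\mathcal{Y}_i$ satisfies
$y(r_{-i})\in Y_i(r_{-i})$ for all $r_{-i}$. Choose $\rho\in(0,1]$ such that
the finitely many inequalities \eqref{eq:challenge} for the chosen plans all
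hold with a margin of at least $\rho$.

\subsubsection*{Audits}

There are finitely many nonempty sets $W_i(\theta_i,E_{-i})$, and they are
compact. If a collection of them has no common point, then the largest distance
from $w$ to a set in the collection is bounded away from zero on $[-1,1]^d$.
We may therefore fix $\eta\in(0,1]$ with the following property.
\begin{enumerate}
\item[(W)] For each $i$, if several sets of the form $W_i(\theta_i,E_{-i})$ are
all at distance at most $\eta$ from one point of $[-1,1]^d$, then they have a
common point.
\end{enumerate}
Let $G\subseteq[-1,1]^d$ be a finite set containing a point within $\eta/2$ of
every point of the cube.

For $w\in[-1,1]^d$, let $x_i(w)$ be the outcome that selects each $a\neq a^0$
with probability $(1+w(a))/(2d)$, selects $a^0$ otherwise, pays
$3-\|w\|^2/(4d)$ to agent $i$, and pays nothing to the others. Its worth to
agent $i$ at a valuation $v\in[-1,1]^d$ is a quadratic score:
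\begin{equation}\label{eq:score}
Q(w,v):=\langle v,x_i(w)\rangle_i=Q(v,v)-\frac{\|w-v\|^2}{4d}\ \in[1,4].
\end{equation}

Put $N=\sum_i|\Theta_i|^2$ and $L=k_0+N+1$. An \emph{audit report} of agent $i$
is a list $z_i=(E_{-i}^k,w_i^k)_{k=1}^L$. In round $k$, the \emph{forecast}
$E_{-i}^k$ names a possibly empty subset of $\Theta_j$ for each $j\neq i$, and
$w_i^k\in G$ is a reported valuation. Let $Z_i$ be the finite set of audit
reports. An audit report generates the \emph{declarations}
\[
D_i^0=\Theta_i,\qquad
D_i^k=\bigl\{\theta_i\in\Theta_i:\
\dist\bigl(w_i^k,W_i(\theta_i,E_{-i}^k)\bigr)\leq\eta\bigr\}
\quad(1\leq k\leq L).
\]
Thus $D_i^k$ lists the types who could have approximately the reported
valuation if the opponents' types were in the forecast sets. The \emph{label}
$\lambda_i(z_i)$ is the class $r_i$ if $\varnothing\neq D_i^L\subseteq r_i$.
If there is no such class, the label is the default plan $y_i^0$.

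\subsection{Implementing Mechanism}\label{sec:mechanism}

\subsubsection*{Message Space}

A \emph{statement} $e_i$ is a report $r_i\in R_i$, a challenge
$y\in\mathcal{Y}_i$, or an abstention $*$. We regard these as three disjoint
sets of symbols. The message space is the finite set
\[
M_i=R_i\ \cup\ \bigl[(R_i\cup\mathcal{Y}_i\cup\{*\})\times Z_i\bigr].
\]
A message $m_i=r_i$ is \emph{plain}. Its statement is $r_i$, and its
declarations are defined to be $D_i^k(m_i)=r_i$ for $0\leq k\leq L$. A message
$m_i=(e_i,z_i)$ is \emph{audited}. Its statement is $e_i$, and its declarations
$D_i^k(m_i)$ are those of $z_i$.

\subsubsection*{Outcome}

The statements determine
\[
x(e)=\begin{cases}
f(e) & \text{if all agents report,}\\
e_i(e_{-i}) & \text{if agent $i$ challenges and all others report,}\\
x^0 & \text{otherwise.}
\end{cases}
\]
The round-$k$ forecast of an audited agent $i$ is \emph{correct} if
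$E_{-i}^k=(D_j^{k-1}(m_j))_{j\neq i}$. In that case let
$h_i^k(m)=x_i(w_i^k)$. If the forecast is incorrect or $m_i$ is plain, let
$h_i^k(m)=x^0$. The \emph{audit outcome} $h(m)$ is the convex combination that
puts weight $\omega^k/n$ on each $h_i^k(m)$ and the remaining weight on $x^0$.
Define
\[
\bar g(m)=\begin{cases}
x(e) & \text{if all messages are plain,}\\
(1-\delta)x(e)+\delta h(m) & \text{otherwise.}
\end{cases}
\]
The constants $\omega$ and $\delta$, and those used next, are fixed under
Scaling below.

\subsubsection*{Transfers}

The outcome $g(m)$ is $\bar g(m)$ with three further payments to each agent
$i$. All three are zero if $m_i$ is plain. The first makes abstention a bet
that an opponent challenges:
\[
\tau_i^1(m)=\mathbf{1}\{e_i=*\}\,
\bigl(H\cdot\mathbf{1}\{\text{some }j\neq i\text{ challenges}\}-4V\bigr).
\]
The second makes an audit a bet that an opponent abstains:
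\[
\tau_i^2(m)=\mathbf{1}\{m_i\text{ is audited}\}\,
\bigl(2\kappa\cdot\mathbf{1}\{\text{some }j\neq i\text{ abstains}\}-\kappa\bigr).
\]
The third cross-checks an audited agent's statement against her label:
\[
\tau_i^3(m)=-\varphi\cdot
\mathbf{1}\{m_i\text{ is audited and }e_i\neq\lambda_i(z_i)\}.
\]

\subsubsection*{Scaling}

The number of possible forecasts in a round is at most
$P=2^{\sum_j|\Theta_j|}$. Set
\[
\zeta=\frac{\eta^2}{64dP},\qquad \omega=\frac{\zeta}{2n},\qquad
\xi=\frac{\zeta\omega^L}{2n}.
\]
Choose $V\geq4$ with $|u_i(x(e),\theta)|\leq V$ for all $i$, $e$ and $\theta$.
Then $V$ also bounds the utilities of $h(m)$ and $\bar g(m)$. Take any
$\kappa\in(0,\rho/20]$ and set
\[
\delta=\frac{\kappa}{12V},\qquad \varphi=\delta\xi,\qquad
c=\frac{\rho\varphi}{16V^2},\qquad H=\frac{7V}{c}.
\]
These choices give
\begin{equation}\label{eq:scale}
\varphi+4V\delta<\frac{\kappa}{2},\qquad
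c\leq\min\Bigl\{\frac18,\frac{\varphi}{4V}\Bigr\},\qquad
2Vc<\frac{\rho\varphi}{4V}<\varphi .
\end{equation}
We will also use two bounds. First, $u_i(\bar g(m),\theta)$ is always within
$2V\delta$ of $u_i(x(e),\theta)$. Second,
\begin{equation}\label{eq:range}
\text{apart from $\tau_i^1$, any two payoffs of agent $i$ differ by at most }
2V+2\leq3V.
\end{equation}

\subsection{Sufficiency: Proof of Implementation}

By (S3), each rationalizable message is a best reply to a conjecture carried by
$S$, which we call its \emph{supporting conjecture}. Given a conjecture of
agent $i$, let $q^C$ be the probability that some opponent challenges, $q^A$
the probability that some opponent abstains, and $q^R$ the probability that all
opponents report. Then $q^R\geq1-q^A-q^C$. If an opponent abstains, then
$x(e)=x^0$ whatever agent $i$ states.

Define the deception
\[
\beta_i(r_i)=r_i\cup\{\theta_i:\text{some }m_i\in S_i(\theta_i)
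\text{ has statement }r_i\}.
\]
The main step is to prove that $\beta$ is truthful.

\subsubsection*{Preliminary Results}

\begin{claim}\label{cl:abstain}
If a best reply is an abstention, then $Hq^C\geq V$. If it is not, then
$q^C\leq c$.
\end{claim}

\begin{proof}
By \eqref{eq:range}, replacing an abstention by a plain message gains at least
$4V-Hq^C-3V$. Replacing any other message by an abstention gains at least
$Hq^C-4V-3V$. At a best reply, the relevant gain is not positive.
\end{proof}

\begin{claim}\label{cl:audit}
Suppose an audited message is a best reply of $\theta_i$ to a conjecture $\mu$.
For every $k\in\{1,\dots,L\}$, the round-$k$ forecast is correct with positive
probability, and $w_i^k$ is within $\eta$ of the expectation of
$v_i(\theta_i,\theta_{-i})$ conditional on that event.
\end{claim}

\begin{proof}
Changing $z_i$ affects the payoff of agent $i$ only through $\delta h$ and
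$\tau_i^3$. Hence no change of $z_i$ raises her expected utility from $h$ by
more than $\varphi/\delta=\xi$.

Consider a change of $(E_{-i}^k,w_i^k)$ alone. It affects $h_i^k$, which has
weight $\omega^k/n$. If $k<L$, it also affects the terms $h_j^{k+1}$ with
$j\neq i$, through $D_i^k$. Each of these can only switch between
$x_j(w_j^{k+1})$ and $x^0$, which changes the utility of $i$ by at most one.
Their total weight is at most $\omega^{k+1}$. So no such change raises her
expected utility from $h_i^k$ by more than
\[
\frac{n}{\omega^k}\bigl(\xi+\omega^{k+1}\bigr)\leq\zeta .
\]

If a forecast is correct with probability $p>0$ and the conditional expected
valuation is $\bar v$, then reporting it together with $w$ gives expected
utility $pQ(w,\bar v)$ from $h_i^k$. If $p=0$, this utility is zero. Some
forecast is correct with probability at least $1/P$. By \eqref{eq:score}, the
chosen forecast therefore satisfies $4p\geq1/P-\zeta\geq1/(2P)$. Now keep this
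forecast and compare $w_i^k$ with a point of $G$ within $\eta/2$ of $\bar v$.
By \eqref{eq:score},
\[
\|w_i^k-\bar v\|^2\leq\frac{\eta^2}{4}+\frac{4d\zeta}{p}
\leq\frac{\eta^2}{4}+32dP\zeta\leq\eta^2 .\qedhere
\]
\end{proof}

\subsubsection*{Disciplining Reports}

\begin{claim}\label{cl:report}
Let $m_i\in S_i(\theta_i)$ have statement $r_i\in R_i$. Then either
$\theta_i\in(B\beta)_i(r_i)$, or $m_i$ is audited and has label $r_i$.
\end{claim}

\begin{proof}
Suppose that $\theta_i\notin(B\beta)_i(r_i)$, and let $y\in\mathcal{Y}_i$ be
the plan fixed for $(i,\theta_i,r_i,\beta)$. Take a supporting conjecture. By
Claim~\ref{cl:abstain}, $q^C\leq c$. When all opponents report, their types lie
in $\beta_{-i}(e_{-i})$, so $y$ improves on $r_i$ by at least $\rho$. When an
opponent abstains, the statement of $i$ does not affect $x(e)$. Hence replacing
the statement $r_i$ by $y$ raises the expected utility from $x(e)$ by at least
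\begin{equation}\label{eq:gain}
\rho q^R-2Vc .
\end{equation}

Suppose first that $m_i$ is plain, and fix any $z_i$. Switching to $(r_i,z_i)$
gains at least $\kappa(2q^A-1)-\varphi-4V\delta$. By \eqref{eq:scale}, this
forces $q^A\leq3/4$, and so $q^R\geq1/8$. But then switching to $(y,z_i)$ gains
at least
\[
\frac{\rho}{8}-2Vc-4V\delta-\kappa-\varphi>\frac{\rho}{8}-2\kappa>0,
\]
a contradiction.

Suppose next that $m_i=(r_i,z_i)$ with $\lambda_i(z_i)\neq r_i$. Switching to
$(\lambda_i(z_i),z_i)$ saves $\varphi$. It leaves $h$, $\tau_i^1$ and
$\tau_i^2$ unchanged, and loses at most $2V(q^R+q^C)$ through $x(e)$. Thus
$\varphi\leq2V(q^R+c)$, and \eqref{eq:scale} gives $q^R\geq\varphi/(4V)$. By
\eqref{eq:scale} again, \eqref{eq:gain} is positive. Switching to $(y,z_i)$
leaves $h$, $\tau_i^1$ and $\tau_i^2$ unchanged and cannot lower $\tau_i^3$,
because the cross-check fee is already being paid. It gains at least
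$(1-\delta)$ times \eqref{eq:gain}, a contradiction.
\end{proof}

\subsubsection*{Disciplining Audits}

\begin{claim}\label{cl:pools}
If $m_i$ is rationalizable for some type and $D_i^k(m_i)\neq\varnothing$, then
$D_i^k(m_i)\in\mathcal{C}_i^k$. In particular, for $k\geq k_0$ every such
declaration lies in a class.
\end{claim}

\begin{proof}
The statement holds for $k=0$, and for plain messages by clause (a). Suppose it
holds for $k-1$, and let $m_i$ be audited with $D_i^k(m_i)\neq\varnothing$.
Then every set $E_j^k$ in the forecast is nonempty. By Claim~\ref{cl:audit},
each $E_j^k$ is the declaration $D_j^{k-1}$ of a rationalizable message, so it
belongs to $\mathcal{C}_j^{k-1}$. The sets $W_i(\theta_i,E_{-i}^k)$ with
$\theta_i\in D_i^k(m_i)$ are all within $\eta$ of $w_i^k$. By (W) they have a
common point, so clause (b) applies. The last assertion is class measurability.
\end{proof}

Claim~\ref{cl:pools} does not say that the declared class is the true one. To
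track false declarations, define for $k_0\leq k\leq L$ the deception
\[
\gamma_i^k(r_i)=r_i\cup\{\theta_i:\ \varnothing\neq D_i^k(m_i)\subseteq r_i
\text{ for some }m_i\in S_i(\theta_i)\}.
\]

\begin{claim}\label{cl:step}
Let $k_0\leq k<L$. If $m_i\in S_i(\theta_i)$ is audited and
$\varnothing\neq D_i^{k+1}(m_i)\subseteq r_i$, then
$\theta_i\in(B\gamma^k)_i(r_i)$.
\end{claim}

\begin{proof}
Let $(E_{-i},w)$ be the entry of the audit report in round $k+1$. Each $E_j$ is
nonempty and, by Claim~\ref{cl:audit}, is the declaration $D_j^k$ of a
rationalizable message. By Claim~\ref{cl:pools}, $E_j\subseteq r_j$ for some
class $r_j$. Under the supporting conjecture, whenever the forecast is correct,
each opponent's type lies in $\gamma_j^k(r_j)$. By Claim~\ref{cl:audit}, $w$ is
therefore within $\eta$ of $W_i(\theta_i,\gamma_{-i}^k(r_{-i}))$.

Choose $\theta_i'\in D_i^{k+1}(m_i)\subseteq r_i$. Then $w$ is also within
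$\eta$ of $W_i(\theta_i',E_{-i})\subseteq W_i(\theta_i',r_{-i})$. By (W), there
is a point
\[
v\in W_i(\theta_i,\gamma_{-i}^k(r_{-i}))\cap W_i(\theta_i',r_{-i}).
\]
At every profile $(\theta_i',\theta_{-i})$ with $\theta_{-i}\in r_{-i}$, agent
$i$ weakly prefers $f(r)$ to every $y\in Y_i(r_{-i})$. Averaging gives
$\langle v,y\rangle_i\leq\langle v,f(r)\rangle_i$ for all such $y$.
Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\subsubsection*{Eliminating Lies}

\begin{claim}\label{cl:truth}
The deception $\beta$ is truthful. Moreover, every audited message in
$S_i(\theta_i)$ has label $[\theta_i]$.
\end{claim}

\begin{proof}
Define the monotone operator $T\gamma=\beta\cup B\gamma$ on deceptions. Let
$\bar\gamma$ be the largest deception, which assigns $\Theta_i$ to every class
of agent $i$. The sequence $T^s\bar\gamma$ decreases. Each strict decrease
removes at least one of at most $N$ pairs $(\theta_i,r_i)$. Hence
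$\hat\gamma=T^N\bar\gamma$ satisfies
\begin{equation}\label{eq:fixed}
\hat\gamma=\beta\cup B\hat\gamma .
\end{equation}

For $k_0\leq k<L$ we have $\gamma^{k+1}\subseteq T\gamma^k$. Indeed, plain
messages are covered by $\beta$, and audited messages by Claim~\ref{cl:step}.
Since $\gamma^{k_0}\subseteq\bar\gamma$ and $L-1=k_0+N$, it follows that
$\gamma^{L-1}\subseteq\hat\gamma$. Now combine Claim~\ref{cl:report} with
Claim~\ref{cl:step} for $k=L-1$:
\[
\beta\subseteq B\beta\cup B\gamma^{L-1}\subseteq B\hat\gamma .
\]
With \eqref{eq:fixed}, this gives $\hat\gamma=B\hat\gamma$. By class
monotonicity $\hat\gamma$ is truthful, and hence so is $\beta$.

We next show by induction on $k$ that $\theta_i\in D_i^k(m_i)$ for all $i$,
$\theta_i$ and $m_i\in S_i(\theta_i)$. For plain messages, this holds because
$\beta$ is truthful. For audited messages it is immediate when $k=0$. If it
holds for $k-1$, then under the supporting conjecture a correct round-$k$
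forecast implies $\theta_{-i}\in E_{-i}^k$. By Claim~\ref{cl:audit}, $w_i^k$ is
within $\eta$ of $W_i(\theta_i,E_{-i}^k)$, which says that
$\theta_i\in D_i^k(m_i)$. Finally, $D_i^L(m_i)$ contains $\theta_i$ and lies in
a class by Claim~\ref{cl:pools}. The label is therefore $[\theta_i]$.
\end{proof}

\subsubsection*{Implementation}

\begin{claim}\label{cl:final}
For every $i$ and $\theta_i$, the only rationalizable message is the plain
report $[\theta_i]$.
\end{claim}

\begin{proof}
Suppose a challenge $(y,z_i)$ is rationalizable for $\theta_i$, and take a
supporting conjecture. By Claim~\ref{cl:truth}, switching to
$([\theta_i],z_i)$ saves the fee $\varphi$. When all opponents report, their
reports are truthful, and the switch is weakly beneficial because
$y(e_{-i})\in Y_i(e_{-i})$. When an opponent abstains, it does not affect
$x(e)$. By Claim~\ref{cl:abstain}, the remaining event has probability at most
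$c$. The switch thus gains at least $\varphi-2Vc>0$. Hence no challenge is
rationalizable.

Every conjecture carried by $S$ now has $q^C=0$. By Claim~\ref{cl:abstain}, no
abstention is rationalizable, so every such conjecture also has $q^A=0$.
Replacing an audited report $(r_i,z_i)$ by the plain report $r_i$ then gains at
least $\kappa-4V\delta>0$. Only plain messages remain, and they are truthful by
Claim~\ref{cl:truth}. By (S1), $S_i(\theta_i)$ is nonempty.
\end{proof}

At the truthful plain reports, $g(m)=f(\theta)$. This proves
Theorem~\ref{thm:main}. By (S2), truthful reporting is also an ex post
equilibrium, so an equilibrium exists on every type space.

\subsection{Discussion}

We now compare our conditions with those of Bergemann and Morris, stated for
the present environment. \emph{Robust measurability} \citep{BM2009b} is the
condition obtained from class measurability by deleting clause (a) from the
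definition of $\Gamma$.

\emph{Strict robust monotonicity} \citep{BM2011} considers correspondences
$b_i:\Theta_i\rightrightarrows\Theta_i$ with $\theta_i\in b_i(\theta_i)$ for
all $\theta_i$, such that $f(\theta')\neq f(\theta)$ for some $\theta$ and
$\theta'\in b(\theta)$. It requires that for each such $b$ there be $i$,
$\theta_i$ and $\theta_i'\in b_i(\theta_i)$ with the following property. For
every $\theta_{-i}'$ and every belief on
$\{\theta_{-i}:\theta_{-i}'\in b_{-i}(\theta_{-i})\}$, type $\theta_i$ strictly
prefers some $y$ to $f(\theta')$. Moreover, at each profile
$(\theta_i'',\theta_{-i}')$, the outcome $y$ either equals
$f(\theta_i'',\theta_{-i}')$ or is strictly worse for agent $i$.

\begin{corollary}\label{cor:bm}
(i) A responsive SCF is robustly implementable by a finite mechanism if and
only if it satisfies strict robust monotonicity and robust measurability.
(ii) With two agents, an SCF is robustly implementable by a finite mechanism if
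and only if it is class monotonic and robustly measurable.
(iii) With three agents, there is an ex post incentive compatible SCF that
satisfies strict robust monotonicity and robust measurability and is not
robustly implementable by any compact mechanism.
\end{corollary}

\begin{proof}
(i) Singletons survive every round under clause (b), so clause (a) is redundant
for a responsive SCF. Deceptions correspond to the maps $b$ through
$\beta_i(\{\theta_i'\})=\{\theta_i:\theta_i'\in b_i(\theta_i)\}$. By
Lemma~\ref{lem:dual}, it makes no difference whether $y$ may depend on the
belief. Lowering the payment in $y$ slightly makes all the inequalities in
$Y_i$ strict. The two monotonicity conditions therefore coincide.

(ii) Class measurability always implies robust measurability. For the converse,
let $f$ be class monotonic. Suppose $E_i\in\mathcal{C}_i^*$ meets two classes
$r_i\neq r_i'$. Then clause (b) holds with some $E_j\in\mathcal{C}_j^*$ and a
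common valuation $v$. If $E_j$ lay in a class $r_j$, averaging the inequalities
in Lemma~\ref{lem:ic} would give both
$\langle v,f(r_i,r_j)\rangle_i>\langle v,f(r_i',r_j)\rangle_i$ and the reverse
inequality. So $E_j$ also meets two classes. The pools in $\mathcal{C}^*$ that
meet two classes thus support one another through clause (b) alone. Robust
measurability implies that there are none.

(iii) Take $f^0$ from Section~\ref{sec:example}. Any reports that change the
outcome include a lie by agent 1 or 2, and the offer described there verifies
strict robust monotonicity. Without clause (a), the pool $\Theta_3$ is deleted
in the first round, because the types of agent 3 have different private values.
The pools $\Theta_1$ and $\Theta_2$ are deleted by the second round, because of
the third good. Hence $f^0$ is robustly measurable. With clause (a), the class
$\Theta_3$ is never deleted. Neither are $\Theta_1$ and $\Theta_2$, since
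$0\in W_i(\theta_i,\Theta_{-i})$ for $i=1,2$ and both values of $\theta_i$. So
$f^0$ is not class measurable, and Theorem~\ref{thm:main} applies.
\end{proof}

The SCF $f^1$ of Section~\ref{sec:example} is responsive, and the argument just
given shows that it is class measurable. Lies by agents 1 and 2 are challenged
by the same offer. A lie by agent 3 is challenged by the outcome of her
truthful report. Thus $f^1$ is robustly implementable by a finite mechanism,
although its direct mechanism fails.

\begin{remark}[Checking the conditions]
Iterating $B$ from the largest deception reaches, within $N$ steps, the largest
$\beta$ with $\beta\subseteq B\beta$. Each membership test for $B$ or $\Gamma$
consists of finitely many linear feasibility problems. For rational data,
robust implementability by a finite mechanism is therefore decidable.
\end{remark}

\section{Small Transfers}\label{sec:small}

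The bonus $H$ in Section~\ref{sec:mechanism} is large, since it must make an
agent react to a small probability of a challenge. It can be scaled down
without changing the set of implementable SCFs. Let $\bar\tau$ be the largest
absolute value of a transfer prescribed by $f$.

\begin{theorem}\label{thm:small}
Let $f$ be class monotonic and class measurable. For every $\varepsilon>0$,
there is a finite mechanism that robustly implements $f$ and in which every
transfer, at every message profile, is at most $\bar\tau+\varepsilon$ in
absolute value.
\end{theorem}

If $f$ prescribes no transfers, an arbitrarily small amount of money off the
path of play thus achieves as much as an unlimited amount. The proof, in
Appendix~\ref{app:small}, averages many copies of the mechanism in the manner
of \citet{AM1992a}. The bonus is paid only in the first copy in which an
opponent challenges. An agent then wants to abstain in a bounded number of
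copies, however many there are, so abstentions can be capped without affecting
her best replies.

\section{Related Literature}\label{sec:lit}

The closest results are those of \citet{BM2009b,BM2011}. The first paper
obtains finite mechanisms but approximate outcomes, and the second obtains
exact outcomes but infinite mechanisms. Theorem~\ref{thm:main} obtains both
properties in environments with transfers. Corollary~\ref{cor:bm} shows that
their conditions are jointly sufficient for responsive SCFs but not in general.
Our two conditions are modifications of theirs, and our necessity arguments
follow theirs once Claim~\ref{cl:share} is in place. Unlike those papers, we
require quasilinear transfers, and we do not characterize finite implementation
without money.

\citet{BM2009a} and \citet{OP2017} obtain robust implementation in direct
mechanisms, using structure on payoffs and, in the latter case, restrictions on
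beliefs. \citet{KS2021} and \citet{M2020} enlarge the set of robustly
implementable SCFs by changing the solution concept or allowing dynamic
mechanisms. Their general sufficiency theorems do not provide finite
mechanisms.

Under complete information, \citet{CKSX2022} show that the monotonicity
condition of \citet{M1999} characterizes mixed-strategy Nash implementation by
finite mechanisms with lotteries and transfers. \citet{CKSX2021} give the
corresponding characterization for rationalizability. The idea of eliciting
preferences only after a challenge or a disagreement comes from this line of
work. Those mechanisms check one agent's report against another agent's
knowledge of the same state, which is impossible when every profile of payoff
types can occur. The role of states that must share rationalizable messages was
identified, under complete information, by \citet{BMT2011}.

From \citet{BC2022} we take the overall design: a challenge found by
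separation, a forecast that reflects the challenge into another agent's
incentives, and a scoring rule tied to a cross-check. They study hard evidence
under a given information structure and do not treat belief-free
implementation. Their scores cancel in equilibrium, whereas ours are switched
off by plain reports. The quadratic score goes back to \citet{B1950}.
Elicitation in rounds with declining stakes is due to \citet{AM1992b} and
underlies the maximally revealing mechanism of \citet{BM2009b}. The new steps
here are the two-step reflection that works against arbitrary conjectures
(Claims~\ref{cl:abstain} and~\ref{cl:report}) and the fixed-point argument that
removes plain and audited lies together (Claims~\ref{cl:step}
and~\ref{cl:truth}).

\appendix

\section{Proofs of Lemmas \ref{lem:dual} and \ref{lem:ic}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Suppose $r_{-i}$ and $w$ exist. An outcome satisfying \eqref{eq:challenge} at
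$r_{-i}$ would be strictly better than $f(r)$ under every belief on
$\beta_{-i}(r_{-i})$, and so at the valuation $w$. Hence $\theta_i$ cannot
challenge $r_i$.

Conversely, suppose that for some $r_{-i}$ no element of $Y_i(r_{-i})$
satisfies \eqref{eq:challenge}. As $y$ ranges over $Y_i(r_{-i})$, the vectors
\[
\bigl(u_i(y,\theta_i,\theta_{-i})-u_i(f(r),\theta_i,\theta_{-i})\bigr)
_{\theta_{-i}\in\beta_{-i}(r_{-i})}
\]
form a nonempty convex set that misses the open positive orthant. By the
separating hyperplane theorem, some nonzero $\psi\geq0$ has a nonpositive inner
product with all of them. Normalize $\psi$ to be a probability vector, and let
$w$ be the expected valuation of $\theta_i$ under $\psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ic}]
Suppose $u_i(f(r),\theta)\geq u_i(f(\theta),\theta)$, where
$\theta_{-i}\in r_{-i}$ and $\theta_i\notin r_i$. Let $\beta$ be the truthful
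deception with $\theta_i$ added to $\beta_i(r_i)$. Every $y\in Y_i(r_{-i})$
satisfies $u_i(y,\theta)\leq u_i(f(\theta),\theta)\leq u_i(f(r),\theta)$, so
$\theta_i$ cannot challenge $r_i$. Thus $\beta\subseteq B\beta$, contrary to
class monotonicity. The last statement follows because $f(r)=f(\theta)$ when
$\theta_i\in r_i$ and $\theta_{-i}\in r_{-i}$.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{app:small}

\subsection*{The base mechanism}

If a plan $y$ satisfies \eqref{eq:challenge} for the report $r_i$, then so does
$(1-\alpha)f(r_i,\cdot)+\alpha y$ for every $\alpha\in(0,1]$. By
Lemma~\ref{lem:ic} and convexity, this plan still takes values in the sets
$Y_i(r_{-i})$. We may therefore choose the plans in Section~\ref{sec:tools} so
that their transfers are at most $\bar\tau+\varepsilon/4$ in absolute value.

Construct the mechanism of Section~\ref{sec:mechanism} from these plans, with
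$\kappa\leq\min\{\rho/20,\varepsilon/12\}$, and call it the base mechanism. The
transfers in $h$ lie in $[0,3]$. Apart from $\tau_i^1$, the transfer to agent
$i$ is thus bounded in absolute value by
\[
\bar\tau+\frac{\varepsilon}{4}+3\delta+\kappa+\varphi
\leq\bar\tau+\frac{\varepsilon}{2}.
\]

\subsection*{Replication}

Fix an integer $J>H/V$, and then a positive integer $K$ with
$(4VJ+H)/K\leq\varepsilon/2$. A message in the new mechanism is a list
$(m_i^1,\dots,m_i^K)$ of base messages containing at most $J$ abstentions. The
outcome is the average of the outcomes of the $K$ copies, with one change. In
copy $t$, an abstaining agent $i$ receives the bonus $H$ only on the event
\[
C_i^t=\{\text{$t$ is the first copy in which some opponent of $i$ challenges}\}.
\]
These events are disjoint and depend only on the opponents' messages. Agent $i$
collects the bonus at most once and pays the fee $4V$ at most $J$ times. Her
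total transfer is therefore at most
$\bar\tau+\varepsilon/2+(4VJ+H)/K\leq\bar\tau+\varepsilon$ in absolute value.

\subsection*{Implementation}

The payoff of agent $i$ is an average of $K$ terms, and her message $m_i^t$
enters only the $t$-th term. Consider a best reply to any conjecture $\mu$. An
abstention in copy $t$ can always be replaced by a plain message. As in
Claim~\ref{cl:abstain}, she therefore abstains in copy $t$ only if
$H\mu(C_i^t)\geq V$. Because the events are disjoint, she abstains in at most
$H/V<J$ copies. Every change in a single copy is then feasible, so $m_i^t$
maximizes the expectation of the $t$-th term over all base messages.

We show by induction on $t$ that the $t$-th coordinate of every rationalizable
message of $\theta_i$ is the plain report $[\theta_i]$. Suppose this holds for
all earlier copies. Under a conjecture carried by the rationalizable messages,
no opponent challenges before copy $t$. Then $C_i^t$ coincides almost surely
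with the event that an opponent challenges in copy $t$, and the $t$-th term is
the payoff of the base mechanism. It follows that the $t$-th coordinates of
rationalizable messages form a self-sustaining family in the base mechanism. By
(S3) and Claim~\ref{cl:final}, they are truthful plain reports.

Every copy thus yields $f(\theta)$ at every rationalizable profile, and so does
their average. \qed

\end{document}
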